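\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\lsys}{\ell_{sys}}
\newcommand{\grad}{\nabla}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\InR}{InRad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Systoles and the Weil-Petersson inradius]{The systole function and the Weil-Petersson inradius: a short proof}
\author{Claude}
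\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's theorem that the square root of the systole is Lipschitz for the Weil-Petersson metric, with a constant independent of the genus $g$ and of the number $n$ of punctures. The derivative of a length function is a period of a holomorphic one-form. We bound this period by the Cauchy-Schwarz inequality on a half-collar which covers no point of the surface more than three times. One argument treats short and long systoles, with or without cusps. As an application, we recover the growth of the inradius of moduli space in $g$ and in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g,n\geq 0$ with $3g+n\geq 4$. We write $\Teich(S_{g,n})$ and $\sM_{g,n}$ for the Teichm\"uller space and the moduli space of hyperbolic surfaces of genus $g$ with $n$ cusps. Both carry the Weil-Petersson metric, with distance function $\dist_{wp}$.

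This metric is not complete. By Masur \cite{Mas76}, the completion $\overline{\sM}_{g,n}$ is the Deligne-Mumford compactification, and its boundary $\partial\overline{\sM}_{g,n}$ is made of nodal surfaces. It is natural to ask how the size of this compact space depends on $g$ and $n$. For the diameter one may see Cavendish-Parlier \cite{CP12} and Wu \cite{Wu26}. This paper concerns the \emph{inradius}
\[\InR(\sM_{g,n}):=\max_{X\in\sM_{g,n}}\dist_{wp}(X,\partial\overline{\sM}_{g,n}).\]

\medskip
\noindent\textbf{Notation.} We write $f_1\asymp_t f_2$ when $f_1/f_2$ lies between two positive constants that do not depend on $t$.
\medskip

The growth of the inradius was determined by Wu \cite{Wu19}.

\begin{theorem}[Wu]\label{mt-g}
For each $n\geq 0$, we have $\InR(\sM_{g,n})\asymp_g\sqrt{\ln g}$ for $g\geq 2$.
\end{theorem}

\begin{theorem}[Wu]\label{mt-n}
For each $g\geq 0$, we have $\InR(\sM_{g,n})\asymp_n 1$ for $n\geq 4$.
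\end{theorem}

The substance of these results is in the lower bounds. They come from the following theorem of \cite{Wu19}, in which $\lsys(X)$ is the least length of a simple closed geodesic on $X$. Our purpose is to give a simpler proof of it, and the proof supplies the constant shown.

\begin{theorem}[Wu]\label{mt-lip}
Let $K=\sqrt{6/(\pi+2)}<1.1$. For all $g,n$ and all $X,Y\in\Teich(S_{g,n})$,
\[\bigl|\sqrt{\lsys(X)}-\sqrt{\lsys(Y)}\bigr|\leq K\dist_{wp}(X,Y).\]
\end{theorem}

We know of four earlier proofs, with various constants. The original one \cite{Wu19} cuts a Weil-Petersson geodesic into thin and thick parts. It uses a gradient bound of Wolpert \cite{Wol08} on the former. On the latter it estimates Riera's series \cite{Rie05} for $\|\grad\ell_\alpha\|^2$ by a mean value inequality and a packing argument. Bridgeman and Bromberg \cite{BB20} made the estimate of this series effective and arrived at the constant $\frac12$. For closed surfaces, Wu found two proofs without Riera's formula. One \cite{Wu20} follows the injectivity radius at a point, after Rupflin-Topping \cite{RT18}, and uses pointwise bounds on harmonic Beltrami differentials. The other \cite{Wu23} bounds the supremum norm of the Poincar\'e series for $\grad\ell_\alpha$.

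The arguments of \cite{Wu19,BB20,Wu23} rely on an embedded collar of definite width around a systolic curve. Such a collar exists on closed surfaces, but it need not exist when there are cusps. Remark \ref{r-cusp} gives examples, which also show that the constant $\frac12$ cannot hold for all $(g,n)$.

Our strategy has two steps. The geometric step is that the half-collar of width $\arcsinh 1$ of a systolic curve $\alpha$, embedded or not, covers each point of $X$ at most three times. The analytic step is that $d\ell_\alpha(\mu)$ is the real part of a period, which can be computed on any curve parallel to $\alpha$. The Cauchy-Schwarz inequality then bounds it by the $L^2$-norm of $\mu$ on the half-collar. There is no series to estimate, no mean value inequality and no thick-thin decomposition. Apart from definitions and the regularity of length functions, the only input from Teichm\"uller theory is the first variation formula for length.

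The analytic step is not a new idea. For geodesics of bounded length it is customary to isolate the zeroth Fourier coefficient of a quadratic differential on the standard collar and to bound it by the $L^2$-norm; see for instance \cite{RT18,GR18,BW21}. Also, the two inequalities in Lemma \ref{l-nest} are versions of the usual shortcut argument for systoles (as in \cite[Section 2.2]{Wu23}) and of the collar lemma \cite{Kee74}. What we add is that the Fourier coefficient bound is efficient for long curves as well, that it requires only bounded multiplicity, and that the multiplicity can be bounded by looking at nested half-planes, where parabolic elements cannot occur.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{np} fixes notation and recalls standard facts. Section \ref{s-mult} contains the geometric step. Section \ref{s-lip} contains the analytic step and the proof of Theorem \ref{mt-lip}. Theorems \ref{mt-g} and \ref{mt-n} are deduced in Section \ref{s-inr}.

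\section{Notations and Preliminaries}\label{np}

\subsection{Hyperbolic upper half plane}
We write points of the upper half plane $\HH$ as $z=x+iy=re^{i\theta}$ with $0<\theta<\pi$. Let $L=i\mathbb{R}^+$. The area element and the distance to $L$ are given by
\begin{equation}\label{e-polar}
dA=\frac{dr\,d\theta}{r\sin^2\theta},\qquad \cosh\dist_{\HH}(z,L)=\frac1{\sin\theta}.
\end{equation}
A half-plane at distance $d>0$ from a point subtends at that point the angle $2\arcsin(1/\cosh d)$, which is twice the angle of parallelism.

Let $X=\HH/\Gamma$, and let $\alpha\subset X$ be a simple closed geodesic of length $\ell$. We always conjugate $\Gamma$ so that $\alpha$ corresponds to
\[A(z)=e^{\ell}z.\]
The stabilizer of $L$ in $\Gamma$ is then $\langle A\rangle$. Distinct $\Gamma$-translates of $L$ are disjoint because $\alpha$ is simple, and they have no common endpoint because $\Gamma$ is discrete.

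\subsection{Teichm\"uller space}
Each length function $\ell_\alpha$ is smooth on $\Teich(S_{g,n})$, and $\lsys=\min_\alpha\ell_\alpha$ is continuous. A simple closed geodesic of length $\lsys(X)$ is called \emph{systolic}. It is well known that allowing non-simple geodesics does not change the minimum. We include the argument for completeness.

\begin{lemma}\label{l-simple}
Every hyperbolic element of $\Gamma$ has translation length at least $\lsys(X)$.
\end{lemma}

\begin{proof}
Suppose that a shortest closed geodesic crosses itself. The crossing splits it into two geodesic loops $B,C\in\Gamma\setminus\{1\}$, with $BC$ hyperbolic. Each of $B$, $C$ and $BC^{-1}$ is represented by a shorter curve (round off the corners of $BC^{-1}$), so none is hyperbolic. Thus $B$ and $C$ are parabolic, with different fixed points. After conjugation, $B=\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$ and $C=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c\neq0$, and $|\operatorname{tr}BC^{-1}|=2$ forces $c=\pm2$. So $X$ is covered by the thrice-punctured sphere $\HH/\langle B,C\rangle$, of area $2\pi$. As $X$ has area at least $2\pi$, the covering has degree one. This contradicts $3g+n\geq4$.
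\end{proof}

\subsection{Weil-Petersson metric}
A tangent vector at $X$ is a harmonic Beltrami differential. On $\HH$ it is a bounded function $\mu=y^2\overline{\varphi}$, where $\varphi(z)dz^2$ is holomorphic and $\Gamma$-invariant. Its Weil-Petersson norm is given by $\|\mu\|^2=\int_X|\mu|^2\,dA$. The first variation of length is Gardiner's formula (\cite{Gar75}, see also \cite[Chapter 8]{IT92}):
\begin{equation}\label{e-gar}
d\ell_\alpha(\mu)=\frac2\pi\re\int_{\{z\in\HH;\ 1<|z|<e^{\ell}\}}\frac{\mu(z)}{z^2}\,dx\,dy.
\end{equation}

\section{A half-collar has multiplicity at most three}\label{s-mult}

In this section $\alpha$ is a systolic curve of $X=\HH/\Gamma$, so $\ell=\lsys(X)$. Set
\[P=\{z\in\HH;\ \re z\geq0\},\qquad W=\{re^{i\theta};\ \tfrac\pi2<\theta<\tfrac{3\pi}4\}.\]
By \eqref{e-polar}, $W$ consists of the points $z$ with $0<\dist_{\HH}(z,P)<\arcsinh1$. We first show that nested translates of $P$ have boundaries far apart.

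\begin{lemma}\label{l-nest}
If $B\in\Gamma\setminus\langle A\rangle$ and $BP\subset P$, then $\dist_{\HH}(L,BL)\geq\arcsinh1$.
\end{lemma}

\begin{proof}
The line $BL$ is a semicircle with endpoints $0<a<b<\infty$. Put $\delta=\dist_{\HH}(L,BL)$ and choose $p,q\in L$ with $\dist_{\HH}(p,Bq)=\delta$. Choose $k\in\mathbb{Z}$ with $\dist_{\HH}(q,A^kp)\leq\ell/2$. The element $A^kB$ maps the boundary arc $[0,\infty]$ into its interior, so it is hyperbolic. By Lemma \ref{l-simple},
\[\ell\leq\dist_{\HH}(q,A^kBq)\leq\dist_{\HH}(q,A^kp)+\dist_{\HH}(p,Bq)\leq\frac\ell2+\delta.\]
That is, $\delta\geq\ell/2$.

Next, $BL$ does not cross $ABL$, whose endpoints are $e^\ell a$ and $e^\ell b$. Hence $b\leq e^\ell a$. The largest value of $\sin\theta$ on $BL$ is $(b-a)/(b+a)$, so \eqref{e-polar} gives
\[\cosh\delta=\frac{b+a}{b-a}\geq\coth\frac\ell2\geq\coth\delta.\]
Therefore $\sinh\delta\geq1$.
\end{proof}

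\begin{lemma}\label{l-three}
The projection $W/\langle A\rangle\to X$ is at most three-to-one.
\end{lemma}

\begin{proof}
Suppose that a point $z$ lies in $B_1W,\dots,B_mW$, where $B_1,\dots,B_m\in\Gamma$ belong to distinct cosets $B_j\langle A\rangle$. We must show that $m\leq3$. The half-planes $P_j=B_jP$ have disjoint boundary lines, and
\[0<\dist_{\HH}(z,P_j)<\arcsinh1.\]
Since none of them contains $z$, any two are either nested or disjoint. If $P_i\subset P_j$ with $i\neq j$, then the shortest segment from $z$ to $P_i$ meets both boundary lines and has length less than $\arcsinh1$. This contradicts Lemma \ref{l-nest} for $B=B_j^{-1}B_i$.

So the $P_j$ are pairwise disjoint. A ray from $z$ which enters one of them never leaves it, and thus the angles they subtend at $z$ do not overlap. Each angle exceeds $2\arcsin(1/\sqrt2)=\pi/2$. Hence $m\leq3$.
\end{proof}

\section{Uniformly Lipschitz}\label{s-lip}

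Theorem \ref{mt-lip} will be obtained by integrating the following gradient bound.

\begin{proposition}\label{p-grad}
If $\alpha$ is a systolic curve of $X\in\Teich(S_{g,n})$, then
\[\|\grad\ell_\alpha(X)\|^2\leq\frac{24}{\pi+2}\,\ell_\alpha(X).\]
Equivalently, $\|\grad\sqrt{\ell_\alpha}\,(X)\|\leq K$.
\end{proposition}

We need one lemma, which holds for every simple closed geodesic $\alpha$.

\begin{lemma}\label{l-period}
Let $\mu$ be a harmonic Beltrami differential on $X$. For an interval $I\subset(0,\pi)$, let $V=\{re^{i\theta};\ \theta\in I\}$. Then
\[|d\ell_\alpha(\mu)|^2\int_I\sin^2\theta\,d\theta\leq\ell\int_{V/\langle A\rangle}|\mu|^2\,dA.\]
\end{lemma}

\begin{proof}
Write $\mu=y^2\overline{\varphi}$ and $f(z)=z^2\varphi(z)$. The holomorphic one-form $f(z)\,dz/z$ is $A$-invariant. By Cauchy's theorem its period
\[c=\int_1^{e^\ell}f(re^{i\theta})\,\frac{dr}r\]
is independent of $\theta$. In polar coordinates,
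\[\frac{\mu}{z^2}\,dx\,dy=\overline{f}\,\sin^2\theta\,\frac{dr}r\,d\theta,\qquad |\mu|^2\,dA=|f|^2\sin^2\theta\,\frac{dr}r\,d\theta.\]
The first identity turns \eqref{e-gar} into $d\ell_\alpha(\mu)=\re c$. So for every $\theta$, the Cauchy-Schwarz inequality gives
\[|d\ell_\alpha(\mu)|^2\leq|c|^2\leq\ell\int_1^{e^\ell}|f(re^{i\theta})|^2\,\frac{dr}r.\]
Multiply by $\sin^2\theta$, integrate over $I$, and use the second identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-grad}]
Take $I=(\frac\pi2,\frac{3\pi}4)$, so that $V=W$ and $\int_I\sin^2\theta\,d\theta=\frac{\pi+2}8$. By Lemmas \ref{l-period} and \ref{l-three}, every tangent vector $\mu$ satisfies
\[\frac{\pi+2}8\,|d\ell_\alpha(\mu)|^2\leq\ell\int_{W/\langle A\rangle}|\mu|^2\,dA\leq3\ell\,\|\mu\|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-lip}]
Let $\gamma:[0,s]\to\Teich(S_{g,n})$ be a smooth unit speed path from $X$ to $Y$, and put $h(t)=\sqrt{\lsys(\gamma(t))}$. Fix $K'>K$. As $h$ is continuous, there is a largest $t_0\in[0,s]$ with $h(t_0)\leq h(0)+K't_0$. Suppose that $t_0<s$, and let $\alpha$ be a systolic curve of $\gamma(t_0)$. By Proposition \ref{p-grad}, for $t$ slightly larger than $t_0$,
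\[h(t)\leq\sqrt{\ell_\alpha(\gamma(t))}\leq h(t_0)+K'(t-t_0)\leq h(0)+K't,\]
contrary to the choice of $t_0$. Thus $h(s)-h(0)\leq K's$. To finish, let $K'\to K$, take the infimum over $\gamma$, and exchange $X$ and $Y$.
\end{proof}

The two remarks below concern the value of the constant. They are not used in the proofs of the theorems.

\begin{remark}\label{r-closed}
On a closed surface, a systolic curve has an embedded collar of half-width $w=\max\{\ell/4,\ \arcsinh(1/\sinh\frac\ell2)\}$; see \cite[Section 2.2]{Wu23}. This collar lifts to the sector $|\theta-\frac\pi2|<\beta$, where $\tan\beta=\sinh w$. Lemma \ref{l-period} alone then gives
\[\|\grad\ell_\alpha\|^2\leq\frac{\ell}{\beta+\sin\beta\cos\beta}.\]
If $\sinh\frac\ell4\leq\frac58$, then $\sinh\frac\ell2<\frac85$. So $\tan\beta>\frac58$ in all cases, and the denominator exceeds $1$. This recovers the constant $\frac12$ of \cite{BB20} for closed surfaces.
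\end{remark}

\begin{remark}\label{r-cusp}
With cusps, the embedded collar can be arbitrarily thin. Let $\Gamma(N)$ be the principal congruence subgroup of level $N\geq3$, whose systoles were studied by Schmutz \cite{Sch94}. Its traces are congruent to $\pm2$ modulo $N^2$. So the element $\left(\begin{smallmatrix}1-N^2&N\\-N&1\end{smallmatrix}\right)$ gives a systolic curve $\alpha$, of length $\ell=4\ln N+o(1)$. Its axis is the semicircle with center $N/2$ and radius $\frac12\sqrt{N^2-4}$. The distance $\delta$ from this axis to its image under $T^{\pm1}$, where $T(z)=z+N$, satisfies
\[\cosh\delta=\frac{N^2+4}{N^2-4}.\]
Thus $\delta\to0$ while $\ell\to\infty$. In particular the uniform separation of lifts, which is used to prove \cite[Proposition 2]{Wu19}, can fail when $n>0$. Lemma \ref{l-three} takes its place.

These surfaces also bound the constant from below. Riera's formula \cite{Rie05} states that
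\[\|\grad\ell_\alpha\|^2=\frac2\pi\Bigl(\ell+\sum\Bigl(u\ln\frac{u+1}{u-1}-2\Bigr)\Bigr).\]
Here the sum runs over the nontrivial double cosets of the stabilizer of the axis, $u$ is the hyperbolic cosine of the distance from the axis to the corresponding translate, and every term is positive. The double cosets of $T$ and $T^{-1}$ differ, since otherwise an element of $\Gamma(N)$ would exchange two lifts of $\alpha$ and be elliptic. Each of them contributes $2\ln N+O(1)$. Hence $\|\grad\sqrt{\ell_\alpha}\|^2\geq\frac1\pi-o(1)$. In the direction $-\grad\ell_\alpha$, the function $\sqrt{\lsys}$ decreases at least as fast as $\sqrt{\ell_\alpha}$. So a Lipschitz constant valid for all $(g,n)$ is at least $1/\sqrt\pi>0.56$.
\end{remark}

\section{Proofs of Theorems \ref{mt-g} and \ref{mt-n}}\label{s-inr}

The passage from Theorem \ref{mt-lip} to the inradius follows \cite{Wu19}. Let $X\in\sM_{g,n}$. By Mumford's compactness theorem \cite{Mum71}, $\lsys$ tends to $0$ along any sequence converging to a point of $\partial\overline{\sM}_{g,n}$. Theorem \ref{mt-lip} descends to moduli space, and so
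\[\dist_{wp}(X,\partial\overline{\sM}_{g,n})\geq\frac1K\sqrt{\lsys(X)}.\]
In the other direction, Wolpert \cite[Section 4]{Wol08} proved that $X$ is within distance $\sqrt{2\pi\ell_\alpha(X)}$ of the stratum where a given simple closed curve $\alpha$ is pinched. Writing $\sys(g,n)=\max_X\lsys(X)$, we obtain
\begin{equation}\label{e-inr}
\frac1K\sqrt{\sys(g,n)}\leq\InR(\sM_{g,n})\leq\sqrt{2\pi\sys(g,n)}.
\end{equation}
It remains to insert known bounds for $\sys(g,n)$.

\begin{proof}[Proof of Theorem \ref{mt-g}]
Fanoni and Parlier \cite{FP15} showed that $\sys(g,n)\leq2\ln g+8$ for $g\geq1$. By Buser-Sarnak \cite{BS94} and Balacheff-Makover-Parlier \cite[Proposition 2]{BMP14}, there is a universal $U>0$ such that, for $g\geq2$,
\[\sys(g,n)\geq\min\Bigl\{U\ln g,\ 2\arccosh\Bigl(\frac{2(g-1)}n+1\Bigr)\Bigr\},\]
the second entry being omitted when $n=0$. For $n\geq1$ that entry is at least $\frac2n\ln g$, by Bernoulli's inequality. Thus $\sys(g,n)\asymp_g\ln g$, and \eqref{e-inr} completes the proof.
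\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-n}]
Schmutz \cite[Theorem 14]{Sch94} showed that $\sys(g,n)\leq4\arccosh\frac{6g-6+3n}n$ for $n\geq2$. For $n\geq4$ this is at most $4\arccosh(2g+3)$. For a lower bound, take a surface with a pants decomposition whose curves all have length $2\arcsinh1$. Every other simple closed geodesic crosses one of these curves, so it has length at least $2\arcsinh1$ by the collar lemma \cite{Kee74}. Thus $\sys(g,n)\asymp_n1$, and \eqref{e-inr} completes the proof.
\end{proof}

\end{document}
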